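\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\cala{\mathcal{A}}
\def\cald{\mathcal{D}}
\def\calo{\mathcal{O}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The exact rank of classes in $\boldsymbol{W}(\qq(\boldsymbol{t}))$ and Taylor's bound on the 4--genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Witt rank $\rho(w)$ of a class of hermitian forms over $\qq(t)$ is the least rank of a form in the class. Livingston defined a signature invariant $r(w)\le \rho(w)$ and proved that $\rho(4w)=r(4w)$. We determine $\rho(w)$ for every $w$, by means of a local-global principle for hermitian forms over quadratic extensions of $k(x)$, where $k$ is a number field. It follows that $\rho(w)\le\max\{r(w)+2,4\}$, which is sharp, and that $\rho(2w)=r(2w)$ unless $w$ has order four. For the class of a knot we show that $\rho/2$ equals Taylor's invariant, the best lower bound on the 4--genus that a Seifert form can give. We obtain an algorithm that computes Taylor's invariant.
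\end{abstract}

\maketitle

\section{Introduction.}

The oldest lower bounds on the 4--genus $g_4(K)$ of a knot $K\subset S^3$ come from a Seifert matrix $V$. Taylor~\cite{taylor} identified the best bound of this kind. If $V$ has size $2g$, and $a(V)$ is the largest rank of a subgroup of $\zz^{2g}$ on which $V$ vanishes identically, then
$$g_4(K)\ge T(K):=g-a(V),$$
and equality holds for some knot with the same Seifert form. The definition gives no way of finding $a(V)$. Lewark and McCoy~\cite{lm}, who checked that the bound holds for locally flat surfaces and derived from it a $p$--adic obstruction to 4--genus one, pointed out that no algorithm for $T(K)$ was known.

A second approach uses the Witt group $W(\qq(t))$ of hermitian forms for the involution $t\mapsto t^{-1}$. The matrix $(1-t)V+(1-t^{-1})V^{\sf T}$ defines a class $w_K$ in this group, and $g_4(K)\ge\frac12\rho(w_K)$, with $\rho$ as follows.

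\begin{definition}
The rank $\rho(w)$ of a Witt class $w$ is the least dimension of a form representing $w$.
\end{definition}

Livingston~\cite{liv} extracted an integer $r(w)$ from the signature function of $w\in W(\qq(t))$ and proved that $\rho(w)\ge r(w)$ and $\rho(4w)=r(4w)$. Multiplication by four removes the arithmetic of the problem, and the value of $\rho(w)$ itself was left open.

Here we determine that value. We define an invariant $R(w)$ from the residues of $w$, which are finitely many forms over number fields. It is computed from signatures and Hilbert symbols. Write $\rho_p(w)$ for the rank of the image of $w$ in $W(\qq_p(t))$. The main result is the following.

\vskip.15in
\noindent{\bf Theorem} {\it Let $w\in W(\qq(t))$. If $R(w)\ne2$, then $\rho(w)=R(w)$. If $R(w)=2$, then $\rho(w)=4$ when $\rho_p(w)=4$ for some prime $p$, and $\rho(w)=2$ otherwise.}
\vskip.15in

Only an explicit finite set of primes has to be tested, and the exceptional case does occur for knots. We also prove:
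\begin{itemize}
\item $\rho(w)\le\max\{r(w)+2,4\}$, and knots attain this bound for every even value of $r$;
\item $\rho(2w)=r(2w)$ if and only if $w$ does not have order four;
\item $\rho(w_K)=2T(K)$ for every knot, and there is an algorithm computing $\rho$, and hence $T$.
\end{itemize}

The main theorem comes from a local-global principle, Theorem~\ref{thmlgp}, for hermitian forms over any quadratic extension of $k(x)$, with $k$ a number field. The closest earlier result that we know is due to Suresh~\cite[Theorem 8.1]{suresh}: over a quadratic extension of the function field of a curve over a totally imaginary number field, hermitian forms of rank at least five are isotropic. Over $\qq$ the rank is unbounded. Our approximation argument is of the type introduced by Pourchet~\cite{pourchet} for sums of squares in $k(x)$; see Benoist~\cite{benoist} for a recent representation theorem over curves, for forms with constant coefficients. The case of rank two is closely related to Salberger's work on zero-cycles on conic bundles~\cite{salberger}, and the use of strong approximation with an auxiliary place is modelled on his method. The equality $\rho(w_K)=2T(K)$ is a hermitian analogue of Amer's theorem on pairs of quadratic forms~\cite{amer}.

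\vskip.1in
\noindent{\bf Outline} Section~\ref{secback} collects the facts about forms that we use. In Section~\ref{secdef} we define $R$, and in Section~\ref{secbound} we show that $r\le R\le\rho$. The upper bound on $\rho$ is proved by splitting off one diagonal entry at a time. Section~\ref{secapprox} produces open sets of candidates for this entry over the completions of $k$. Section~\ref{secmain} chooses a global entry and proves the main theorem. Section~\ref{secr} compares $\rho$ with $r$, and Section~\ref{secknots} contains the applications to knots. The analogue of Amer's theorem is proved in the appendix.

\section{$\rho$ over local fields and number fields.}\label{secback}

It is convenient to replace hermitian forms by quadratic forms, so that scalars can be extended freely. Let $E$ be a field of characteristic not two. Denote its Witt ring of quadratic forms by $W^q(E)$, and the powers of the fundamental ideal by $I^n$. Given $f\in E^\times$, put
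$$[a_1,\ldots,a_N]=\qf{1,-f}\otimes\qf{a_1,\ldots,a_N},$$
and call this a form with $N$ {\it entries}. The classes of these forms make up an ideal $W_f(E)\subset W^q(E)$. For $w\in W_f(E)$ and an extension $E'$ of $E$, let $\rho_{E'}(w)$ be half the dimension of the anisotropic part of $w$ over $E'$. The following facts are standard; see~\cite{lam, scharlau}.

\begin{enumerate}
\item[(A)] (Jacobson) If $f$ is a square, $W_f(E)=0$. Otherwise $W_f(E)$ is the Witt group of hermitian forms over $E(\sqrt f)$, the form $[a_1,\ldots,a_N]$ corresponds to the hermitian form with that diagonal, and $\rho_E$ is the Witt rank. In either case, if $w=[a_1,\ldots,a_N]$, $n\ge\rho_E(w)$ and $n\equiv N \bmod 2$, then $w$ has a representative with $n$ entries. It is unique up to isometry, and any of its nonzero values can be taken as the first entry.\vskip.05in

\item[(B)] (Springer) Let $E$ be complete for a discrete valuation, with uniformizer $\pi$ and residue field $\kappa$ of characteristic not two. Write a quadratic form as $q=q_0\perp\pi q_1$, where the $q_i$ are diagonal with unit entries. The {\it residues} $\partial^0q,\partial^1q\in W^q(\kappa)$ are the classes of the reductions of $q_0,q_1$. The anisotropic dimension of $q$ is the sum of those of its residues. Both residue maps are additive and take $I^n$ into $I^{n-1}$.\vskip.05in

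\item[(C)] (Milnor) A class in $W^q(E(x))$ is zero if $\partial^1$ vanishes on it at every monic irreducible polynomial and it is zero over $E((1/x))$.\vskip.05in

\item[(D)] Over a $p$--adic field, $I^3=0$ and anisotropic quadratic forms have dimension at most four. Thus $\rho\le2$, and $\rho\le1$ for a form with an odd number of entries. If $p$ is odd, a class in $I^2$ having a diagonalization by units is zero. Over a number field, the anisotropic dimension of a form is the maximum of its anisotropic dimensions over the completions (Hasse--Minkowski).
\end{enumerate}

The discriminant of $w=[a_1,\ldots,a_N]$ is $d=(-1)^{N(N-1)/2}a_1\cdots a_N$. It is an invariant of $w$ modulo {\it norms}, that is, nonzero values of $\qf{1,-f}$. Set
$$\varphi=[d]\ \text{ if $N$ is odd},\qquad \varphi=[1,-d]\ \text{ if $N$ is even}.$$
Then $w-\varphi\in I^3$. Multiplying an entry by a norm does not change a form. Therefore, over any extension of $E$,
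\begin{equation}\label{eqsmall}
w=[a]\ \Rightarrow\ w=\varphi\quad(N\text{ odd}),\qquad w=[a,b]\ \Rightarrow\ w=a\varphi\quad(N\text{ even}).
\end{equation}

Now let $k$ be a number field, $F=k(x)$, and $w=[a_1,\ldots,a_N]\in W_f(F)$. A {\it point} $P$ is either $\infty$ or a monic irreducible polynomial $\pi_P\in k[x]$. It has a residue field $\kappa(P)$, a completion $F_P=\kappa(P)((\pi_P))$, where $\pi_\infty=1/x$, and residue maps $\partial^i_P$. For a place $v$ of $k$ put $F_v=k_v(x)$. The {\it local ranks} of $w$ are
$$\rho_P(w)=\rho_{F_P}(w),\qquad \rho_v(w)=\rho_{F_v}(w).$$
The points of $F_v$ over $P$ correspond to the places $v'$ of $\kappa(P)$ over $v$, and the completions of $F_v$ there are the fields $\kappa(P)_{v'}((\pi_P))$. So if $f$ is a unit at $P$, (B) gives
\begin{equation}\label{eqcompat}
\rho_{\kappa(P)_{v'}}(\partial_P^0w)+\rho_{\kappa(P)_{v'}}(\partial^1_Pw)\le\rho_v(w).
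\end{equation}

We may take $f$ and the $a_i$ to be squarefree polynomials. Let $\Sigma$ be the set of finite points dividing $fa_1\cdots a_N$, and let $\Pi=\prod_{P\in\Sigma}\pi_P$. Call a finite place $v$ {\it good} if it does not divide $2$, the $\pi_P$ for $P \in \Sigma$ have $v$--integral coefficients, and the discriminant of $\Pi$ and the leading coefficients of $f,a_1,\ldots,a_N$ are $v$--units. All but finitely many places are good.

\begin{lemma}\label{lemgood}
If $v$ is good, then $w=\varphi$ over $F_v$.
\end{lemma}

\begin{proof}
At a point of $F_v$ over $\Sigma\cup\{\infty\}$, both residues of $w-\varphi$ lie in $I^2$. Because $v$ is good, they are diagonal forms whose entries are units of the local field $\kappa(P)_{v'}$. They vanish by (D). At every other point $\partial^1(w-\varphi)=0$. Now apply (C).
\end{proof}

\section{Definition of $R(w)$.}\label{secdef}

The fixed field of $\qq(t)$ is $F=\qq(x)$ with $x=t+t^{-1}$, and $\qq(t)=F(\sqrt f)$ with $f=x^2-4$. Thus $W(\qq(t))=W_f(F)$. The points of $F$ are of three kinds.

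First, there are the symmetric irreducible Laurent polynomials $\delta(t)=\pi_P(t+t^{-1})$. Let $\alpha$ be a root of $\delta$, and give $\qq(\alpha)$ the involution $\alpha\mapsto\alpha^{-1}$. If $w=[g_1,\ldots,g_i,\delta h_1,\ldots,\delta h_j]$, where the $g$'s and $h$'s are prime to $\delta$, the residues are the hermitian classes
$$\partial^0_\delta w=[g_1(\alpha),\ldots,g_i(\alpha)],\qquad \partial^1_\delta w=[h_1(\alpha),\ldots,h_j(\alpha)]$$
in $W(\qq(\alpha))$. By (B), the local rank at this point is
$$\rho_\delta(w)=\rho(\partial^0_\delta w)+\rho(\partial^1_\delta w).$$

Second, there are the points $x=\pm2$, or $t=\pm1$. Here the norm $-f$ is a uniformizer, so $w$ has a diagonalization by units. Evaluating it gives a class $w(\pm1)\in W^q(\qq)$. By (B), the local rank is the anisotropic dimension $\rho(w(\pm1))$ of this class.

At all remaining points, including $\infty$, $f$ is a square in $F_P$ and the local rank is zero.

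\begin{definition}
Let $\cald(w)$ be the finite set of $\delta$ with $\partial^1_\delta w\ne0$. Then
$$R(w)=\max\big(\{\rho_\delta(w)\mid\delta\in\cald(w)\}\cup\{\rho(w(1)),\rho(w(-1))\}\big).$$
\end{definition}

Each number in this maximum has the same parity as the number $N$ of entries of $w$.

To recall Livingston's invariant, let $\sigma_w$ be the signature function of $w$ on the unit circle, defined at each point as the average of the one-sided limits, and let $J_w$ be half its jump. Put $s(w)=\max|\sigma_w|$. A root $\omega$ of $\delta$ on the unit circle gives a signature $\sign_\omega$ on $W(\qq(\alpha))$. Since $\delta$ changes sign at $\omega$, the one-sided limits of $\sigma_w$ at $\omega$ are
\begin{equation}\label{eqlimits}
\sign_\omega\partial^0_\delta w\pm\sign_\omega\partial^1_\delta w.
\end{equation}
For $\eta\in W(\qq(\alpha))$ let $\|\eta\|=\max_\omega|\sign_\omega\eta|$, with $\|\eta\|=0$ if $\delta$ has no root on the unit circle. Then
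$$r_\delta(w)=\max_\omega|\sigma_w(\omega)|+\max_\omega|J_w(\omega)|=\|\partial^0_\delta w\|+\|\partial^1_\delta w\|,$$
and $r(w)$ is the maximum of $|\sigma_w(1)|$ and all the $r_\delta(w)$. As in the computations of~\cite{liv}, $\omega$ runs over all the unit roots of $\delta$, including those at which the jump is zero. Such roots are dense in the circle as $\delta$ varies, so $s(w)\le r(w)$. Also $r(w)\equiv N\bmod 2$.

\vskip.1in
\noindent{\bf Computations} By (A) and (D), for $\eta\in W(\qq(\alpha))$,
\begin{equation}\label{eqrank}
\rho(\eta)=\begin{cases}
\|\eta\| & \text{if }\|\eta\|>0\text{ or }\eta=0,\\
1&\text{if $\|\eta\|=0$ and $\eta$ has odd dimension},\\
2&\text{otherwise.}
\end{cases}
\end{equation}
An even dimensional class with $\|\eta\|=0$ is zero exactly when its discriminant is a norm, and this is decided by finitely many Hilbert symbols. In the same way, $\rho(w(\pm1))$ is the maximum of $|\sigma_w(\pm1)|$ and the anisotropic dimensions of $w(\pm1)$ over the $\qq_p$. The latter are at most four, and are read from the discriminant and the Hasse invariants. So $R(w)$ can be computed from any diagonalization of $w$.

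\section{$r(w)\le R(w)\le\rho(w)$ for $w\in W(\qq(t))$.}\label{secbound}

\begin{theorem}\label{thmbound}
For $w\in W(\qq(t))$ we have $R(w)=\max_P\rho_P(w)$. In particular, $r(w)\le R(w)\le\rho(w)$.
\end{theorem}

\begin{proof}
The points $\pm1$ and the roots of the elements of $\cald(w)$ cut the circle into arcs, and by~\eqref{eqlimits} $\sigma_w$ is constant on each. Its value on an arc is a one-sided limit at an endpoint. This limit is given by~\eqref{eqlimits} or is the signature of $w(\pm1)$. Hence $s(w)\le R(w)$.

We must show that $\rho_\delta(w)\le R(w)$ for $\delta\notin\cald(w)$. If $R(w)=0$, then $\partial^1_Pw=0$ for every $P$ and $w=0$ over $F_\infty$, so $w=0$ by (C). Let $R(w)\ge1$. By~\eqref{eqrank}, $\rho_\delta(w)\le\max\{s(w),2\}$. Since $\rho_\delta(w)\equiv R(w)\bmod2$, it follows that $\rho_\delta(w)\le R(w)$.

Finally, $r_\delta(w)\le\rho_\delta(w)$, and extending scalars cannot increase the rank.
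\end{proof}

\section{Approximation result.}\label{secapprox}

In the next two lemmas $L$ is a local field of characteristic zero, possibly archimedean, and $f\in L[x]$ is nonzero. We use repeatedly that the squares are open in the multiplicative group of a finite extension of $L$. We also use that a unit in a completion of $L(x)$ at a point is a square if its reduction is.

\begin{lemma}\label{lemopen}
Let $h=[b_1,\ldots,b_n]$, where the $b_i\in L[x]$ are squarefree. Suppose that $b_1=gm$, that $m$ is prime to $f$, and that $\partial^1h=0$ at each irreducible factor of $m$. Then $gm'$ is a value of $h$ over $L(x)$ for every polynomial $m'$ of the same degree as $m$ that is close enough to $m$.
\end{lemma}

\begin{proof}
Write $m=c\,\pi_1\cdots\pi_l$ with the $\pi_j$ monic and irreducible, and let $\xi_j$ be a root of $\pi_j$. It is a simple root of $m$, so $m'$ has a root $\xi'_j\in L(\xi_j)$ close to $\xi_j$. This root still generates $L(\xi_j)$, and its minimal polynomial $\pi_j'$ is close to $\pi_j$. Hence $m'=c'\pi_1'\cdots\pi_l'$, with $c'/c$ a square. In every entry of $h$, replace each factor $\pi_j$ by $\pi_j'$. The resulting form $h'$ has $gm'$ as a value, so it is enough to show that $h-h'$ is zero in the Witt ring.

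Let $Z$ be the set of monic irreducible factors of $fb_1\cdots b_n$ other than the $\pi_j$. At the points of $Z$ and at $\infty$, each $\pi_j'/\pi_j$ is a square in the completion, so $h$ and $h'$ are isometric there. At every other point $\partial^1h=0$. The same is clear for $h'$, except at the $\pi_j'$. At $\pi_j'$, the residue $\partial^1h'$ is a diagonal form over $L(\xi_j)$ whose entries are close to those of $\partial^1h$ at $\pi_j$. These two forms are isometric, so this residue vanishes too. The lemma follows from (C).
\end{proof}

\begin{lemma}\label{lempad}
For any nonzero $b\in L[x]$ there is a monic squarefree quadratic $e\in L[x]$, prime to $bf$, which is a norm and is a square in the completion at each factor of $bf$.
\end{lemma}

\begin{proof}
Choose $x_0\in L$ with $b(x_0)f(x_0)\ne0$, and let $e=(x-x_0)^2-\epsilon^2f(x_0)$ for a small $\epsilon\ne0$. At a root $\xi$ of $bf$, the value $e(\xi)$ is close to $(\xi-x_0)^2$, so it is a nonzero square in $L(\xi)$. At a root $\xi$ of $e$, the value $f(\xi)$ is close to $f(x_0)$, so it is a square in $L(\xi)=L(\sqrt{f(x_0)})$. Also $e$ is a square at $\infty$. By (C), $\qf{1,-f}\otimes\qf{1,-e}$ is hyperbolic, which says that $e$ is a norm.
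\end{proof}

Return to a number field $k$ and a class $w=[a_1,\ldots,a_N]\in W_f(F)$, where $F=k(x)$. For the rest of this section assume that
\begin{equation}\label{eqhyp}
n\ge2,\qquad n\equiv N\bmod2,\qquad\text{all local ranks of $w$ are at most $n$.}
\end{equation}
By a fractional linear change of variable, move to $\infty$ a rational point at which $f$ and all the $a_i$ are units. After multiplication by squares, $f$, the $a_i$ and $d$ are then squarefree polynomials of even degree. We remove only monic square factors from $d$, so its leading coefficient is a unit at good places. Define $\Sigma$ and $\Pi$ as in Section~\ref{secback}, and put $\Sigma^+=\Sigma\cup\{\infty\}$.

For each $P\in\Sigma^+$, represent $w$ over $F_P$ by a form with $n$ entries, and let $b_P$ be its first entry. Let $g$ be the product of the $\pi_P$, $P\in\Sigma$, for which $b_P$ has odd valuation. Modulo squares in $F_P$ we can write
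$$b_P=c_P\,g\quad(P\in\Sigma),\qquad b_\infty=c_\infty\, x^jg,$$
with $c_P\in\kappa(P)^\times$ and $j\in\{0,1\}$. Thus $c=(c_P)$ is a unit of the $k$--algebra $\cala=\prod_{P\in\Sigma^+}\kappa(P)$.

For $D\ge\deg\Pi$ with $D\equiv j\bmod2$, define a linear map
$$\ev\colon k[x]_{\le D}\to\cala$$
by sending $m$ to its values $m(P)$ for $P\in\Sigma$ and, at $\infty$, to its coefficient of $x^D$. This map is onto. If $\ev(m)=cy$ with $y\in\cala^\times$, then
\begin{equation}\label{eqclass}
gm\in y_Pb_PF_P^{\times2}\qquad\text{for all }P\in\Sigma^+.
\end{equation}

\begin{theorem}\label{thmapprox}
Assume~\eqref{eqhyp}, and let $S$ be a finite set of places of $k$. There is a $D$ as above and, for each $v\in S$, an open set $U_v\subset k_v[x]_{\le D}$ and a unit $z_v\in\cala\otimes k_v$, such that:
\begin{enumerate}
\item $cz_v^2$ lies in the open set $\ev(U_v)$;
\item every $m\in U_v$ is squarefree, of degree $D$, and prime to $\Pi$;
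\item for every $m\in U_v$, the class $w$ is represented over $F_v$ by a form with $n$ entries, the first of which is $gm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $w$ over $F_v$ by a form $h_v$ with $n$ entries. Let $Q$ be a point of $F_v$ over some $P\in\Sigma^+$. By the uniqueness in (A), $h_v$ takes the value $b_P$ on some vector over the completion at $Q$. There are finitely many such $Q$, so these vectors can be approximated simultaneously by one vector over $F_v$. This gives a value $b_v$ of $h_v$ such that $b_v/b_P$ is a nonzero square at each $Q$.

Scale the vector so that $b_v$ is a squarefree polynomial. Comparing valuations shows that $b_v=gm_v$, where $m_v$ is prime to $\Pi$ and $\deg m_v\equiv j\bmod 2$. Apply Lemma~\ref{lempad} with $b=\Pi m_v$. Replacing $m_v$ by $em_v$ raises its degree by two and preserves all of these properties. We may therefore assume that all the $m_v$ have the same degree $D\ge\deg\Pi$. The conditions at the points $Q$ now say that $\ev(m_v)=cz_v^2$ for a unit $z_v$.

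Diagonalize $h_v$ with squarefree polynomial entries, the first being $gm_v$. Since $m_v$ is prime to $\Pi$, we have $\partial^1w=0$ at its factors. By Lemma~\ref{lemopen} and (A), a small neighborhood $U_v$ of $m_v$ satisfies (2) and (3). Its image is open because $\ev$ is linear and onto.
\end{proof}

\section{$\rho(w)$ is the largest local rank.}\label{secmain}

\begin{theorem}\label{thmlgp}
Let $k$ be a number field, $F=k(x)$, and $f\in F^\times$ a nonsquare. For every Witt class $w$ of hermitian forms over $F(\sqrt f)$,
$$\rho(w)=\max_{P,\,v}\ \{\rho_P(w),\rho_v(w)\}.$$
\end{theorem}

\begin{proof}
Let $n$ be the maximum, so that $n\le\rho(w)$. We prove $\rho(w)\le n$ by induction on $n$. If $n=0$, then $w=0$ by (C). If $n>0$, the maximum is attained over a field in which $f$ is not a square, so $n\equiv N\bmod2$. If $n=1$, then $w=\varphi$ over every $F_P$ by~\eqref{eqsmall}, and so $w=\varphi=[d]$ by (C). The case $n=2$ is Lemma~\ref{lemtwo} below.

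Let $n\ge3$. Apply Theorem~\ref{thmapprox} to the set $S$ of all places that are not good; it contains the archimedean places. By weak approximation there is a $z\in\cala^\times$ so close to the $z_v$ that $cz^2\in\ev(U_v)$ for all $v\in S$. Weak approximation in the affine space $\ev^{-1}(cz^2)$ then gives an $m\in k[x]$ that lies in every $U_v$ and has $\ev(m)=cz^2$. Put
$$w'=w-[gm].$$
We claim that all local ranks of $w'$ are at most $n-1$. Given this, induction yields $\rho(w)\le\rho(w')+1\le n$.

\begin{itemize}
\item For $v\in S$ the claim follows from Theorem~\ref{thmapprox}(3). For $P\in\Sigma^+$ it follows from~\eqref{eqclass}.\vskip.05in

\item For $v\notin S$, Lemma~\ref{lemgood} gives $w'=\varphi-[gm]$ over $F_v$. This form has two entries if $n$ is odd and three if $n$ is even. In both cases the number is at most $n-1$.\vskip.05in

\item Suppose that $P\notin\Sigma^+$ does not divide $m$. Then $\partial^1_Pw'=0$. At places of $\kappa(P)$ over $S$, the rank of $\partial^0_Pw'$ is at most $n-1$, by~\eqref{eqcompat}. The other places are finite, and there the rank is at most $2\le n-1$. By (D), $\rho_P(w')\le n-1$.\vskip.05in

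\item Suppose that $P$ divides $m$. Then $\partial^1_Pw'$ has one entry and $\eta=\partial^0_Pw'$ has $N$ entries. It is enough to show that $\eta$ has rank at most $n-2$ at every place $v'$ of $\kappa(P)$. If $f(P)$ is a square at $v'$, the rank is zero. Otherwise $\partial^1_Pw'$ has rank one at $v'$, and for $v'$ over $S$ the bound follows from~\eqref{eqcompat}. At the remaining places, (D) bounds the rank by one if $n$ is odd and by two if $n$ is even. Again this is at most $n-2$.
\end{itemize}
This proves the claim.
\end{proof}

When $n=2$, the last of these steps requires $\eta$ to vanish at every place, which is no longer automatic. We arrange it by controlling the primes that divide the values $m(P)$.

\begin{lemma}\label{lemtwo}
If~\eqref{eqhyp} holds with $n=2$, then $w=a\varphi$ for some $a\in F^\times$.
\end{lemma}

\begin{proof}
Here $\varphi=\qf{1,-f}\otimes\qf{1,-d}$. Let $\Sigma_0\subset\Sigma$ be the set of points dividing $fd$. For $P\in\Sigma_0$ define a polynomial prime to $\pi_P$ by
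$$\theta_P=\begin{cases} f&\text{if }\pi_P\nmid f,\\ d&\text{if }\pi_P\nmid d,\\ -fd/\pi_P^2&\text{if $\pi_P$ divides both.}\end{cases}$$
The identity $\qf{1,-a}\otimes\qf{1,-b}\cong\qf{1,-a}\otimes\qf{1,ab}$ shows that $\varphi$ is a multiple of $\qf{1,-\theta_P}$. Likewise, if $f(\xi)d(\xi)\ne0$, then $\varphi(\xi)=\qf{1,-f(\xi)}\otimes\qf{1,-d(\xi)}$ is a multiple of $\qf{1,-\theta_P(\xi)}$.

\vskip.05in
\noindent{\it Choice of $m$.} Let $S$ be a finite set containing all places that are not good. Take it so large that each $c_P^{\pm1}$ is given by a polynomial with coefficients integral outside $S$. Apply Theorem~\ref{thmapprox} to $S$.

By Tsen's theorem $\varphi$ is hyperbolic over $\bar k(x)$, and hence over $k'(x)$ for a finite extension $k'$ of $k$. Infinitely many places split completely in $k'$, so there is a place $v_0\notin S$ with $\varphi=0$ over $F_{v_0}$. Let $\calo\subset k$ be the ring of elements integral outside $S\cup\{v_0\}$. By strong approximation, $\calo$ is dense in $k_S=\prod_{v\in S}k_v$.

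Put $\calo_P=\calo[x]/(\pi_P)$ for $P\in\Sigma$, and $\calo_\infty=\calo$. Every coset of a nonzero ideal of $\calo_P$ is dense in $\kappa(P)\otimes k_S$. The element $c_P$ is a unit of $\calo_P$. Since the discriminant of $\Pi$ is a unit of $\calo$, we have $\calo[x]/(\Pi)=\prod_{P\in\Sigma}\calo_P$, and $\theta_P(P)$ is a unit of $\calo_P$ for $P\in\Sigma_0$.

For each $P\in\Sigma^+$ choose a nonzero $\alpha_P\in\calo_P$ close to the $P$--component of $z_v$ for all $v\in S$. For $P\in\Sigma_0$ also choose $\beta_P\in1+\alpha_P\calo_P$ close to $0$ at all $v\in S$. Put
$$y_P=\alpha_P^2-\theta_P(P)\beta_P^2\quad(P\in\Sigma_0),\qquad y_P=\alpha_P^2\quad(P\in\Sigma^+\setminus\Sigma_0).$$
If the approximations are close enough, then $y\in\cala^\times$ and $cy\in\ev(U_v)$ for all $v\in S$. The map $\ev$ takes $\calo[x]_{\le D}$ onto $\prod_{P\in\Sigma^+}\calo_P$. Its kernel there is $\Pi\cdot\calo[x]_{<D-\deg\Pi}$, which is dense in its kernel over $k_S$. Hence there is an $m\in\calo[x]$ that lies in every $U_v$ and has $\ev(m)=cy$.

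\vskip.05in
\noindent{\it Proof that $w=gm\varphi$.} We apply (C) to $w-gm\varphi$. Let $P\in\Sigma^+$. Over $F_P$, the element $y_P$ is a square or a value of $\qf{1,-\theta_P}$, so $y_P\varphi\cong\varphi$. By~\eqref{eqclass} and~\eqref{eqsmall}, $gm\varphi=b_P\varphi=w$ over $F_P$.

The only other points at which $\partial^1(w-gm\varphi)$ can be nonzero are the factors of $m$. If $\xi$ is a root of such a factor, the residue is a scalar multiple of the form $\varphi(\xi)$ over $k(\xi)$. By (D), it remains to show that $\varphi(\xi)$ is hyperbolic at each place $v'$ of $k(\xi)$. Let $v$ be the place of $k$ below $v'$.

If $v\in S$, then $w-gm\varphi=0$ over $F_v$, by Theorem~\ref{thmapprox}(3) and~\eqref{eqsmall}. If $v=v_0$, then $\varphi=0$ over $F_v$. In both cases~\eqref{eqcompat} gives the result.

Now let $v\notin S\cup\{v_0\}$, so that $v$ is good. If $\xi$ is not integral at $v'$, then $f(\xi)$ and $d(\xi)$ have even valuation, since $f$ and $d$ have even degree, integral coefficients and unit leading coefficients. Thus $\varphi(\xi)$ is hyperbolic by (D). The same holds if $\xi$ is integral and $f(\xi)d(\xi)$ is a unit.

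In the remaining case $\xi$ is integral and $\pi_P(\xi)\equiv0\bmod v'$ for some $P\in\Sigma_0$. Then $x\mapsto\xi$ defines a ring homomorphism from $\calo_P$ to the residue field of $v'$. It sends $m(P)=c_Py_P$ to $m(\xi)=0$. So in the residue field,
$$\alpha_P^2=\theta_P(\xi)\beta_P^2,\qquad \theta_P(\xi)\ne0.$$
The image of $\beta_P$ is not zero, for otherwise that of $\alpha_P$ would be zero too, contrary to $\beta_P\in1+\alpha_P\calo_P$. By Hensel's lemma $\theta_P(\xi)$ is a square in $k(\xi)_{v'}$. Hence $\varphi(\xi)$ is hyperbolic at $v'$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $w\in W(\qq(t))$. By Theorem~\ref{thmbound}, $R(w)=\max_P\rho_P(w)$. The cases $n=0,1$ of Theorem~\ref{thmlgp} used only the fields $F_P$, so $\rho(w)=R(w)$ if $R(w)\le1$. Assume that $R(w)\ge2$.

By a theorem of Witt~\cite{witt}, a quadratic form of dimension at least three over $\rr(x)$ is isotropic if it is indefinite at all but finitely many real values of $x$. So if the anisotropic part of $w$ over $\rr(x)$ has $l\ge2$ entries, it is definite on an interval. There $f<0$, which means that $t$ is on the unit circle, and so $l\le s(w)\le R(w)$. The real place can therefore be ignored, and Theorem~\ref{thmlgp} gives
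$$\rho(w)=\max\{R(w),\ \max_p\rho_p(w)\}.$$
Every quadratic form of dimension at least nine over $\qq_p(x)$ is isotropic. This is due to Parimala and Suresh~\cite{ps} for odd $p$, and to Leep~\cite{leep}, using work of Heath-Brown, for all $p$. Thus $\rho_p(w)\le4$. Since $f$ is not a square in $\qq_p(x)$, we also have $\rho_p(w)\equiv R(w)\bmod2$. So $\rho_p(w)$ can exceed $R(w)$ only if $R(w)=2$ and $\rho_p(w)=4$.
\end{proof}

\section{$\rho(2w)=r(2w)$ unless $w$ has order four.}\label{secr}

We first describe the difference between $\rho$ and $r$.

\begin{theorem}\label{thmgap}
For all $w\in W(\qq(t))$, $\rho(w)\le\max\{r(w)+2,4\}$. Suppose that $r(w)\ge3$. Then $\rho(w)=r(w)+2$ if for some $\delta$ one of $\partial^0_\delta w$, $\partial^1_\delta w$ has a signature equal to $\pm r(w)$ and the other is nonzero. Otherwise $\rho(w)=r(w)$.
\end{theorem}

\begin{proof}
We have $\rho(w(\pm1))\le\max\{r(w),4\}$. For each $\delta$ apply~\eqref{eqrank}. If neither residue has a nonzero signature, then $\rho_\delta(w)\le4$. If both do, then $\rho_\delta(w)=r_\delta(w)$. If exactly one does, the other has even dimension, and $\rho_\delta(w)$ is $r_\delta(w)$ or $r_\delta(w)+2$ according as the other is zero or not. The inequality follows from the main theorem.

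Let $r(w)\ge3$. Then $\rho(w)=R(w)$, and an integer that is at most four and has the parity of $r(w)$ is at most $r(w)$. So $R(w)>r(w)$ exactly when, for some $\delta$, we have $r_\delta(w)=r(w)$ and $\rho_\delta(w)=r_\delta(w)+2$. This is the stated condition, because if one residue has a signature $\pm r(w)$, all signatures of the other vanish.
\end{proof}

\begin{theorem}
For $w\in W(\qq(t))$, $\rho(2w)=r(2w)$ if and only if $w$ does not have order four.
\end{theorem}

\begin{proof}
Note that $r(2w)=2r(w)$. By~\cite{liv}, $r(w)=0$ if and only if $4w=0$. For such a class the equality holds exactly when $2w=0$.

Suppose that $r(w)=1$, and let $\gamma=w-[d]\in I^3$. Away from finitely many points, the signature function of $\gamma$ is divisible by four and at most two in absolute value. It therefore vanishes, and $4\gamma=0$. The residues of $2\gamma\in I^4$ are torsion elements of $I^3$ of number fields, so they are zero by (D). By (C), $2\gamma=0$. Thus $2w=[d,d]$ and $\rho(2w)=2$.

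Suppose that $r(w)\ge2$. If $\rho(2w)>r(2w)$, Theorem~\ref{thmgap} gives a $\delta$ with a root on the unit circle, and a residue $\eta$ of $w$ at $\delta$, such that $\|\eta\|=0$ and $2\eta\ne0$. But then $\eta$ has even dimension, so $2\eta$ has square discriminant and zero signatures. Hence $2\eta=0$, a contradiction.
\end{proof}

\section{Knot theoretic application; examples contrasting $\rho$, $R$ and $r$.}\label{secknots}

\subsection{Taylor's invariant}

\begin{theorem}\label{thmtaylor}
For every knot $K$, $\rho(w_K)=2T(K)$. There is an algorithm that computes $\rho(w)$ from a matrix representing $w\in W(\qq(t))$. In particular, $T(K)$ can be computed from a Seifert matrix.
\end{theorem}

\begin{proof}
The number $a(V)$ is the same over $\zz$ and over $\qq$, so the first statement is a case of Theorem~\ref{thmamer} in the appendix.

To compute $\rho(w)$, first find $R(w)$ as in Section~\ref{secdef}. If $R(w)\ne2$ we are done. Otherwise we must decide whether $\rho_p(w)\le2$ for all $p$. By Lemma~\ref{lemgood} this holds at good primes, which leaves an explicit finite list. By Lemma~\ref{lemlinear} we can find a rational matrix $V$, of size $2g$ say, such that $(1-t)V+(1-t^{-1})V^{\sf T}$ represents $w$; for a knot, take a Seifert matrix. By Theorem~\ref{thmamer}, $\rho_p(w)\le2$ if and only if $V$ vanishes on a subspace of $\qq_p^{2g}$ of dimension $g-1$. This is a first order statement about $\qq_p$, and such statements are decidable~\cite{cohen}.
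\end{proof}

\noindent{\bf Comment} Borodzik and Friedl~\cite{bf} defined a refinement $\rho_{\zz[t^{\pm1}]}(K)$ of $\rho(w_K)$, and expected it to give the best 4--genus bound obtainable from the Seifert matrix. It depends only on the Seifert form and lies between $\rho(w_K)$ and $2g_4(K)$. Theorem~\ref{thmtaylor} and Taylor's realization result show that it equals both $\rho(w_K)$ and $2T(K)$.

\subsection{Knots for which $\rho=\max\{r+2,4\}$}

For the examples we change coordinates. Let $u=(t+1)/(t-1)$, so that $\bar u=-u$, and take $x=f=u^2$. The unit circle corresponds to $x\le0$, with $t=-1$ at $x=0$ and $t=1$ at $x=\infty$. Let $K(a,b)$ be a knot with Seifert matrix $\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$, where $a\ne0$. Diagonalizing~\eqref{eqpencil} gives
$$w_{K(a,b)}=[a,\ a(x-e)],\qquad e=1-4ab.$$
If $e$ is not a square, the residues at $x=e$ are hermitian forms over $\qq(\sqrt e)$.

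For $j\ge0$ let $K_j=K(2,2)\,\#\,K(-1,-4)\,\#\,jK(1,5)$. Its class is
$$w_j=[2,\,-1,\ 2(x+15),\,-(x+15)]+j\,[1,\ x+19].$$
The signature function is $2j$ for $-19<x\le0$ and is $0$ for $x<-19$, so $r(w_j)=2j$. At $x=-15$ the residues are $\partial^1=[2,-1]$ and $\partial^0=[2,-1]+j[1,4]$. The Hilbert symbol $(2,-15)_3$ is $-1$, so $[2,-1]\ne0$. The residues thus have ranks $2$ and $\max\{2j,2\}$. With Theorem~\ref{thmgap} this gives
$$\rho(w_j)=\max\{2j+2,4\},\qquad T(K_j)=\max\{j+1,2\}.$$
The bound of Theorem~\ref{thmgap} is therefore attained for every even value of $r$.

\subsection{A knot for which $R=2$ and $\rho=4$}

\begin{theorem}
The knot $K=K(1,-5)\,\#\,K(1,-11)\,\#\,K(1,-14)$ has $r(w_K)=0$, $R(w_K)=2$ and $\rho(w_K)=4$.
\end{theorem}

\begin{proof}
The class is $w=[1,1,1,x-21,x-45,x-57]$, and its signature function is zero. At each of $x=21,45,57$, both residues have odd dimension and there are no signatures, so the local rank is two. Since $-x$ is a norm, $w(1)=0$.

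The form $w(-1)=\qf{1,1,1,-21,-45,-57}$ has signature zero and discriminant $665=5\cdot7\cdot19$ modulo squares. It can have anisotropic dimension four over $\qq_p$ only if $665$ is a square there. This excludes $p=3,5,7,19$. At the other odd primes its entries are units, so its anisotropic dimension is at most two. Over $\qq_2$ it is equivalent to $\qf{1,1,-5,-5}$, which is hyperbolic. Hence $R(w)=2$.

Now put $x=21+9y$. Extend the $3$--adic valuation to $\qq_3(y)$ by taking the least valuation of the coefficients of a polynomial in $y$. The residue field is $\ff_3(y)$, and $-x$ is a uniformizer. We have
$$x-21=9y,\qquad -x(x-45)=9(7+3y)(8-3y),\qquad x-57=9(y-4).$$
After multiplying the entry $x-45$ by the norm $-x$, we find that both residues of $w$ as a quadratic form equal
$$\qf{1,1,1,y,-1,y-1}=\qf{1,1,y,y-1}\in W^q(\ff_3(y)).$$
Over $\ff_3((1/y))$ the last form is $\qf{1,1}\perp y\qf{1,1}$, which is anisotropic. By (B), $w$ has anisotropic dimension eight over the completion. Thus $\rho_3(w)=4$, and $\rho(w)=4$ by the main theorem.
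\end{proof}

\noindent{\bf Comment} The topological 4--genus of this knot is at least two. Signatures do not detect this. Neither does the obstruction of Lewark and McCoy~\cite{lm}, which is the condition that $w_K(-1)$ have anisotropic dimension four over $\qq_p$ for some odd $p$.

\appendix

\section{Isotropic subspaces of Seifert forms}

Let $E$ be a field of characteristic zero and $V$ an $N\times N$ matrix over $E$. Put $V_\pm=V\pm V^{\sf T}$ and $u=(t+1)/(t-1)$. Then
\begin{equation}\label{eqpencil}
H_V:=(1-t)V+(1-t^{-1})V^{\sf T}=\tfrac12(1-t)(1-t^{-1})(V_++uV_-).
\end{equation}
Let $a(V)$ be the largest dimension of a subspace of $E^N$ on which $V$ vanishes identically. The proof below adapts the descent on degrees that proves Amer's theorem~\cite{amer}, in a form due to Leep.

\begin{theorem}\label{thmamer}
The largest dimension of a totally isotropic subspace of $H_V$ over $E(t)$ is $a(V)$. Thus, if $H_V$ is nonsingular, its class has rank $N-2a(V)$.
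\end{theorem}

\begin{proof}
We work with the hermitian form $B(y,y')=y(-u)^{\sf T}(V_++uV_-)y'(u)$ on $E(u)^N$. A subspace of $E^N$ spans a totally isotropic subspace for $B$ exactly when $V$ vanishes on it. So it is enough to show that if $B$ has a totally isotropic subspace of dimension $n\ge1$, then it has one spanned by constant vectors.

Define the {\it height} of an $n$--dimensional subspace $U$ to be the least degree of a nonzero polynomial vector in the line $\Lambda^nU$. Choose a totally isotropic $U$ of least height. The module $U\cap E[u]^N$ is a direct summand of $E[u]^N$. Choose a basis $y_1,\ldots,y_n$ of it for which the sum of the degrees $d_i$ is least. The leading coefficients $z_i\in E^N$ are linearly independent, since a relation among them would allow us to lower one of the degrees. The vector $y_1\wedge\cdots\wedge y_n$ has coprime coordinates and degree $\sum d_i$, so $U$ has height $\sum d_i$.

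If all $d_i=0$ we are done. Suppose that $d=d_1>0$, and write $y_1=zu^d+z'u^{d-1}+\cdots$. Put $b=B(z,z)=z^{\sf T}V_+z$. The coefficient of $u^{d+d_i+1}$ in $B(y_1,y_i)$ and the coefficient of $u^{2d}$ in $B(y_1,y_1)$ give
$$z^{\sf T}V_-z_i=0,\qquad b+2z^{\sf T}V_-z'=0.$$
Hence the polynomial $\ell_i=B(z,y_i)$ has degree at most $d_i$, and the coefficient of $u^d$ in $\ell_1$ is $b/2$. In each of three cases we find a totally isotropic subspace of dimension $n$ and smaller height, which is a contradiction.

\begin{itemize}
\item Suppose that $b\ne0$. The reflection $\tau(y)=y-2b^{-1}B(z,y)z$ is an isometry of $B$. We have $\deg\tau(y_i)\le d_i$ and $\deg\tau(y_1)<d$, so $\tau(U)$ has smaller height.\vskip.05in

\item Suppose that $b=0$ and all $\ell_i=0$. Take the span of $z,y_2,\ldots,y_n$.\vskip.05in

\item Suppose that $b=0$ and some $\ell_i\ne0$. Then $z\notin U$, and $U'=E(u)z+(U\cap z^\perp)$ is totally isotropic of dimension $n$. The line $\Lambda^nU'$ is spanned by
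$$\sum_i(-1)^i\ell_i\ z\wedge y_1\wedge\cdots\wedge\widehat{y_i}\wedge\cdots\wedge y_n.$$
Every term has degree less than $\sum d_i$. For $i=1$ this is because $\deg\ell_1<d$, and for $i>1$ it is because $\deg(z\wedge y_1)<d$.
\end{itemize}
This completes the proof.
\end{proof}

The last lemma is an instance of Higman's linearization trick.

\begin{lemma}\label{lemlinear}
From a representative of $w\in W(\qq(t))$ one can construct a rational matrix $V$ such that $H_V$ represents $w$.
\end{lemma}

\begin{proof}
Clearing denominators, represent $w$ by a hermitian matrix $M$ over $\qq[u]$. Suppose that it has degree $j\ge2$ and top term $u^jM_j$. Let $X=uI$ and $Y=\frac12u^{j-1}M_j$, and let $*$ denote the conjugate transpose. Then $X^*Y+Y^*X=-u^jM_j$, so the sum of $M$ and a hyperbolic form is congruent to
$$\begin{pmatrix}M-u^jM_j&Y^*&X^*\\ Y&0&I\\ X&I&0\end{pmatrix}.$$
This matrix has degree less than $j$. Repeating the step, we reach a representative $M_0+uM_1$, with $M_0$ symmetric and $M_1$ skew-symmetric. For $V=M_0+M_1$, equation~\eqref{eqpencil} shows that $H_V$ is this matrix multiplied by the norm $(1-t)(1-t^{-1})$.
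\end{proof}

\end{document}
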